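# Optimal Local Computation Algorithms for Edge Coloring

Claude

*Autonomous unpublished manuscript*

## Abstract

The edges of a graph of maximum degree $\Delta$ can be properly colored with $2\Delta-1$ colors by a greedy algorithm, and with $\Delta+1$ colors by Vizing's theorem. We ask how much of an $n$-vertex graph must be read in order to report the color of one edge, in the model of Local Computation Algorithms (LCAs) of Rubinfeld et al. (ICS 2011).

We determine this quantity up to polylogarithmic factors. With $C$ colors, the probe complexity is
$$\tilde\Theta\left(1+\min\{\Delta/\sqrt C,\ n/C\}\right).$$
This holds for all $C\ge 2\Delta-1$, and for all $C\ge(1+\epsilon)\Delta$ when $\epsilon>0$ is fixed and $\Delta$ exceeds a constant. In particular, $(2\Delta-1)$-edge coloring and $(1+\epsilon)\Delta$-edge coloring both take $\tilde\Theta(\min\{\sqrt\Delta,n/\Delta\})$ probes, which is $\tilde\Theta(n^{1/3})$ for the worst $\Delta$. The LCA of Chang et al. (PODC 2019) gives $\Delta^{O(1)}\log n$ probes for $2\Delta-1$ colors.

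These bounds are for adjacency probes that return the position of an edge in an adjacency list. If such probes return only yes or no, we show that the complexity is $\tilde\Theta(1+\min\{\Delta,n/C\})$.

## 1 Introduction

A $C$-edge coloring of a graph assigns a color in $[C]$ to each edge so that edges with a common endpoint get different colors. It is the basic model for scheduling the links of a network, and it has been studied at length in distributed computing [DGP98, CHLPU20, HMN22, Dav23] and in streaming [GS23, SB24].

We study it in the model of *local computation algorithms* [RTVX11, ARVX12], where the coloring is never written down and each edge is colored on request.

**Definition 1.1.** An *LCA for $C$-edge coloring* receives an edge of a graph $G$ as a query, probes $G$, and returns a color in $[C]$. All queries share a random tape, and nothing else is kept between queries. The LCA *succeeds* on $G$ if its answers on all the edges form a proper coloring. Its *probe complexity* is the maximum number of probes made for one query.

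The vertex coloring LCA of Chang, Fischer, Ghaffari, Uitto and Zheng [CFGUZ19], applied to the line graph, uses $2\Delta-1$ colors and $\Delta^{O(1)}\log n$ probes. For smaller palettes one can simulate distributed algorithms, paying a factor of $\Delta$ per round [PR07]. Both methods read whole neighborhoods, and on dense graphs they may read the whole input.

Feige, Patt-Shamir and Vardi [FPV18] asked when an LCA can make far fewer probes than the degree, and whether polylogarithmically many probes can suffice when the degrees are polynomial in $n$. They studied weak coloring, vertex cover and matching. We settle both questions for edge coloring.

### 1.1 Our Results

Throughout, let
$$\Phi=1+\min\{\Delta/\sqrt C,\ n/C\},\qquad \Phi'=1+\min\{\Delta,\ n/C\}.$$

1. **Upper bound (Theorem 4.1).** There is an LCA for $C$-edge coloring with $\tilde O(\Phi)$ probes whenever $C\ge2\Delta-1$. The same holds for $C\ge(1+\epsilon)\Delta$, for any fixed $\epsilon>0$ and all $\Delta\ge\Delta_0(\epsilon)$.

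2. **Lower bound (Theorem 5.1).** For every $C\ge\Delta$, an LCA that succeeds with probability at least $1/10$ makes $\Omega(\Phi)-O(1)$ probes. The LCA may probe anywhere in the graph, and the hard graphs are bipartite. We know of no earlier probe lower bound for edge coloring that grows with $\Delta$.

3. **Yes/no adjacency probes (Theorems 4.1 and 5.1).** If an adjacency probe does not reveal the position of the edge, both statements hold with $\Phi'$ in place of $\Phi$. The complexity of $(2\Delta-1)$-edge coloring as a function of $n$ alone is therefore $\tilde\Theta(n^{1/3})$ with positions and $\tilde\Theta(n^{1/2})$ without them.

4. **Smaller palettes (Theorem 4.1).** Once $\Delta\ge\mathrm{poly}(1/\epsilon)\log n$, the upper bound depends polynomially on $1/\epsilon$. Hence for every $\alpha>0$ there is $\alpha'>0$ such that, for $\Delta\ge\log^2n$, one can use $\Delta+\Delta^{1-\alpha'}$ colors with $\tilde O(\Delta^{1/2+\alpha})$ probes.

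We do not determine the complexity for palettes as small as $\Delta+1$, where only our lower bound applies.

### 1.2 Our algorithms and techniques

The algorithm has two parts. The first colors a graph of maximum degree $d$ with $(1+O(\epsilon))d$ colors by reading $\mathrm{poly}(d,\log n)$ neighborhoods. The second splits the input into subgraphs of logarithmic degree whose neighborhoods can be listed with $\tilde O(\Phi)$ probes. Each subgraph gets its own palette.

### 1.3 Algorithm for low-degree graphs

Edges try random colors at random times, and an attempt is accepted if it conflicts with no earlier accepted attempt. On a tree this is the branching process that Spencer used for hypergraph packing [Spe95]. We evaluate it by recursing on earlier attempts in increasing order of time [NO08, YYI12]. As in the matching algorithms of [FPV18], we make the graph regular and cut the recursion off at a fixed budget.

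We need few uncolored edges at *every* vertex, with no assumption on the girth. For this we couple many evaluations around one vertex with independent copies of the tree process. This gives an exponential tail bound, and the remaining edges are then colored from a small additional palette. For degrees below $\log n$ we also use the freezing and shattering method for the Lovász Local Lemma [Bec91, FG17, Dav23].

### 1.4 Algorithm for graph decomposition

We use two partitions of the edges. The first classifies an edge by its randomly shifted positions in the lists of its endpoints. This is the decomposition of Arviv, Chung, Levi and Pyne [ACLP23]. We add a random orientation, which reduces the constant in their degree bound to $1+\epsilon$, and we allow more than $\Delta$ classes. The second partition classifies an edge by the randomly shifted IDs of its endpoints and is cheaper on dense graphs. The two give the terms $\Delta/\sqrt C$ and $n/C$.

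### 1.5 The lower bound

We fix a regular graph and insert one new edge by switching two existing edges. For each of the $\Theta(n^2\Delta^2)$ ways to do so, we record the color that the LCA gives to the new edge. If two insertions at the same vertex get the same color, then one of the two queries must notice the other insertion.

A query can search for another insertion by its position or by the ID of its other endpoint. A packing argument shows that, with too few probes, no combination of the two catches most such pairs. A sparse random set of insertions then produces a conflict with constant probability.

### 1.6 The random bits

As in [FPV18], we count only probes and do not limit the random tape or the computation. In particular, we let the tape hold real-valued random variables. We have not optimized the powers of $\log n$ and $1/\epsilon$.

### 1.7 Related work

Even, Medina and Ron [EMR18] gave deterministic LCAs for coloring with $\Delta^{O(\Delta^2)}\log^*n$ probes. With randomness, $\Delta^{O(1)}\log n$ probes suffice for $(\Delta+1)$-vertex coloring [CFGUZ19] and for maximal independent set [Gha22]. Lower bounds of order $\log^*n$ carry over from the distributed setting [GHLMS16].

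The paper [ACLP23] concerns spanners and does not discuss coloring. Combining its decomposition with [CFGUZ19] would already give $O(\Delta)$ colors with $\tilde O(\sqrt\Delta)$ probes. Our contributions beyond that are the palette size $(1+\epsilon)\Delta$, the full range of $n$ and $C$, and the matching lower bounds.

Ghosh and Stoeckl [GS23] and Saneian and Behnezhad [SB24] trade colors against memory in streaming edge coloring, and the memory per vertex in [GS23] also has the form $\tilde O(\Delta/\sqrt C)$. A balance between $\Delta$ and $n/\Delta$ appears in the sublinear-time vertex coloring of Assadi, Chen and Khanna [ACK19].

## 2 Preliminaries

The input is a simple graph $G=(V,E)$ with $V=[n]$ and maximum degree at most $\Delta$, where $2\le\Delta<n$ and $C\ge\Delta$. The algorithm knows $n$, $\Delta$ and $C$. We write $\Gamma_h(v)$ for the ball of radius $h$ around $v$.

In the upper bounds we assume that $n$ exceeds an absolute constant, since otherwise the LCA can read the whole graph. An LCA that exceeds its stated probe bound is stopped, and this counts as a failure.

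Let $X$ be a sum of independent $[0,1]$-valued variables with $\mathbb E X\le\mu$. For $0<\epsilon\le1$ we have $\mathbb E e^{\epsilon X}\le e^{(\epsilon+\epsilon^2)\mu}$, and so
$$\Pr[X\ge(1+\epsilon)\mu+z/\epsilon]\le e^{-z}.\tag{1}$$

We also use the Lovász Local Lemma in the following form. Suppose each of finitely many events, defined on independent variables, has probability at most $p$ and shares variables with at most $D$ others. If $ep(D+1)\le1$, then with positive probability none of them occurs.

### 2.1 Probes in the LCA model

Adjacency lists are in an arbitrary fixed order. We consider four kinds of probes.

- A **degree probe** on $v$ returns $\deg(v)$.
- A **neighbor probe** on $(v,i)$ returns entry $i$ of the list of $v$, if there is one.
- An **adjacency probe** on $(v,u)$ returns the position of $u$ in the list of $v$, or reports that there is no such edge.
- A **pair probe** on $\{u,v\}$ reports only whether $\{u,v\}\in E$.

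The *adjacency model* allows the first three kinds, as in [PRVY19, ACLP23]. The *pair model* replaces adjacency probes by pair probes. An $\mathtt{ALL\_NBR}$ query returns the whole list of a vertex, and costs at most $\Delta+1$ probes in either model.

**Theorem 2.1 ([CFGUZ19]).** There is an LCA that properly colors the vertices of an $n$-vertex graph of maximum degree $\Delta$ with $\Delta+1$ colors. It makes $\Delta^{O(1)}\log n$ degree and neighbor probes and succeeds with probability $1-1/\mathrm{poly}(n)$.

**Corollary 2.2.** There is an LCA for $(2d-1)$-edge coloring of graphs of maximum degree at most $d$ that makes $d^{O(1)}\log n$ $\mathtt{ALL\_NBR}$ queries and fails with probability at most $n^{-3}$.

*Proof.* Apply Theorem 2.1 to the line graph, which has maximum degree at most $2d-2$. Represent it with one vertex for every pair in $\binom V2$, leaving non-edges isolated. Add polynomially many further isolated vertices to reduce the failure probability. Each probe is answered by two $\mathtt{ALL\_NBR}$ queries. ∎

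## 3 LCA for coloring low-degree graphs

This section establishes the first part of the algorithm. For $0<\epsilon\le1/10$, put
$$\tau=8/\epsilon^2,\qquad B=\lceil16\tau^3/\epsilon\rceil,\qquad\Lambda=\Lambda(\epsilon)=\lceil14B^2\tau/\epsilon\rceil=O(\epsilon^{-17}).$$

**Theorem 3.1.** The following LCAs exist for edge coloring of $n$-vertex graphs of maximum degree at most $d$. Each fails with probability $O(n^{-3})$.

1. If $d\ge5\Lambda\ln n$, an LCA that uses at most $(1+6\epsilon)d$ colors and $d^{O(1)}\log n$ $\mathtt{ALL\_NBR}$ queries.
2. If $d\ge d_0(\epsilon)$, an LCA that uses at most $(1+12\epsilon)d$ colors and $d^{O_\epsilon(1)}\log^3n$ $\mathtt{ALL\_NBR}$ queries.

Both are based on a partial coloring, which we first describe globally.

### 3.1 The partial coloring

Let $H$ have maximum degree at most $k$. We color most of its edges with $k$ colors.

**Making the graph regular.** Take a copy of $H$ on $V\times\{i\}\times\{b\}$ for every $i\in\mathbb Z_k$ and $b\in\{0,1\}$. Join $(v,i,0)$ to $(v,i+j,1)$ for $j=1,\dots,k-\deg_H(v)$. The result is simple and $k$-regular, and an $\mathtt{ALL\_NBR}$ query to it needs one such query to $H$. We color this graph and keep one fixed copy of $H$. So assume from now on that $H$ is $k$-regular.

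**Points and triples.** A *point* is an edge of $H$ or a pair $(v,c)$, where $v$ is a vertex and $c\in[k]$. An edge $e=\{u,v\}$ and a color $c$ define the *triple* $\{e,(u,c),(v,c)\}$. Every point lies in exactly $k$ triples, and two distinct points lie in at most one common triple. A family of disjoint triples is a proper partial edge coloring.

**The greedy process.** Each triple has an independent *clock*, which *rings* at the times of a Poisson process of rate $1/k$ on $[0,\tau)$. We process all rings in order of time, breaking ties by a fixed order on the triples. A ring is *accepted* if its triple is disjoint from the triples of all earlier accepted rings.

### 3.2 The local implementation

> **Algorithm 1:** $\mathrm{Free}(A,t)$, for a set $A$ of points and a time $t$.
>
> 1. *Open* each point of $A$: inspect its $k$ triples one by one, reading each clock on all of $[0,\tau)$.
> 2. Scan the rings of these triples that precede $t$, in order. For a ring of a triple $f$ at time $s$, call $\mathrm{Free}(f\setminus A,s)$. If that call returns YES, stop and return $f$.
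> 3. Return YES.

**Claim 3.2.** $\mathrm{Free}(A,t)$ returns the first triple meeting $A$ that is accepted before $t$, and returns YES if there is none.

*Proof.* Use induction on the number of rings before $t$. When the scan reaches a ring of $f$ at time $s$, every earlier ring meeting $A$ has been found to be rejected. The current ring is therefore accepted exactly when no earlier accepted ring meets $f\setminus A$. The recursive call decides this. ∎

The *run* of an edge $e$ is the execution of $\mathrm{Free}(\{e\},\tau)$ under a budget. Each opening is charged one unit, plus one unit for each triple it inspects that rings at least once. The run is aborted as soon as the total charge reaches $B$.

If the run returns a triple, then $e$ gets the color of that triple. Otherwise $e$ is *uncolored*. By Claim 3.2 this is a restriction of the greedy coloring, so it is proper for every setting of the clocks.

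A run makes at most $B$ openings, and hence at most $B$ $\mathtt{ALL\_NBR}$ queries. Store the clocks of each potential edge at one of its endpoints, and store the clocks of all copies of a vertex at that vertex. Then the outcomes of all edges at $v$ depend only on the lists and random variables in $\Gamma_{B+2}(v)$.

### 3.3 The ideal run

In the *ideal run*, opening a point reveals an independent Poisson process of rate $1$ on $[0,\tau)$. Each of its rings belongs to a separate triple whose other two points are new. A point other than the starting edge also lies in its *parent triple*, through which it was reached. The parent triple is charged for but is not scanned, since its only ring is at the time $t$ of the call.

**Claim 3.3.** The ideal run leaves its edge uncolored with probability at most $\epsilon/2$.

*Proof.* First ignore the budget. Times decrease along the recursion, so the expected number of calls at depth $\ell$ is at most $(2\tau)^\ell/\ell!$. The expected total is therefore finite.

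Let $q(t)$ be the probability that a call on one point with time $t$ returns YES. By independence, a call on two points returns YES with probability $q(t)^2$. The rings at a point whose recursive calls would return YES thus form a Poisson process of intensity $q(s)^2$. Hence
$$q(t)=\exp\Big(-\int_0^tq(s)^2\,ds\Big),\qquad\text{which gives}\qquad q(t)=(1+2t)^{-1/2}.$$
The run returns YES with probability $q(\tau)\le\epsilon/4$.

Let $F(t)$ be the expected number of calls made by a call on two points with time $t$, including that call itself. Rings arrive at rate $2$. The scan reaches a ring at time $s$ with probability $q(s)^2$, independently of everything below that ring. Hence
$$F(t)=1+\int_0^t2q(s)^2F(s)\,ds,\qquad\text{which gives}\qquad F(t)=1+2t.$$
In the same way, the expected number of calls in the whole run is
$$1+\int_0^\tau q(s)F(s)\,ds\le1+\tau\sqrt{1+2\tau}\le\tau^2.$$

Each call makes at most two openings, and each opening has conditional expected charge at most $\tau+2$. The expected total charge is thus at most $4\tau^3$. By Markov's inequality it reaches $B$ with probability at most $\epsilon/4$. ∎

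### 3.4 The number of uncolored edges

**Claim 3.4.** For every vertex $v$, the number $U_v$ of uncolored edges at $v$ satisfies
$$\Pr[U_v\ge3\epsilon k]\le3^{-\lfloor k/\Lambda\rfloor}.$$

*Proof.* Let $\sigma=\lfloor k/\Lambda\rfloor$ and assume $\sigma\ge1$. For $\ell=1,\dots,\sigma$, choose an edge $e_\ell$ at $v$ uniformly and independently, and perform its run. All runs use the same clocks, and a clock is exposed when it is first inspected.

Let $W$ consist of the edges chosen so far and the points of all ringing triples inspected so far. The budget gives $|W|\le3B\sigma$ at all times. Every point belongs to $W$ when it is opened.

Condition on everything exposed in the first $\ell-1$ runs. We show that $e_\ell$ is uncolored with probability at most $\epsilon$. The probability that $e_\ell$ is already in $W$ when it is chosen is at most $3B\sigma/k$. If it is not, we couple its run with an ideal run as follows.

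Consider the opening of a point $a$, and call a triple through $a$ *crowded* if it contains a point of $W\setminus\{a\}$. There are at most $3B\sigma$ crowded triples, and they include all triples through $a$ that were inspected from other points. Take the real clock of each uninspected triple through $a$, and a fresh independent clock for each inspected one. The union of these $k$ clocks is a Poisson process of rate $1$, independent of the past. We use it for the ideal run.

Call the opening *bad* if one of these $k$ clocks rings twice, or if the one taken for a crowded triple rings. This has conditional probability at most
$$k(\tau/k)^2+3B\sigma\tau/k.$$
After a bad opening we continue the two runs separately.

Suppose that no opening so far was bad. Then each point reached in this run entered $W$ as the starting edge or through its parent triple, which rings exactly once. No other inspected triple through such a point rings before the point is opened. Indeed, an earlier one would already have put the point in $W$, and a later one would have been crowded. Moreover, the new ringing triples found by an opening that is not bad consist of the opened point and new points, and they share no new point. By induction, each point is opened at most once, and the real and ideal runs have the same calls and the same charges.

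There are at most $B$ openings. By Claim 3.3, the conditional probability that $e_\ell$ is uncolored is at most
$$\frac\epsilon2+\frac{3B\sigma}k+\frac{B(\tau^2+3B\sigma\tau)}k\le\frac\epsilon2+\frac{7B^2\tau\sigma}k\le\epsilon.$$
All $\sigma$ edges are therefore uncolored with probability at most $\epsilon^\sigma$. This probability equals $\mathbb E[(U_v/k)^\sigma]$, and Markov's inequality gives the claim. ∎

*Proof of Theorem 3.1(1).* Use the partial coloring with $k=d$. By Claim 3.4, with probability at least $1-n^{-3}$ the uncolored edges form a graph of maximum degree at most $3\epsilon d$. Color this graph by Corollary 2.2 with at most $6\epsilon d$ new colors. An $\mathtt{ALL\_NBR}$ query to it costs at most $1+dB\le1+d^2$ such queries to the input. ∎

### 3.5 The algorithm for all sufficiently large degrees

When $d$ is small compared with $\log n$, the union bound over vertices is not available. We divide the work into independent batches and allow one batch to fail at each vertex.

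**Claim 3.5.** Let $G$ have maximum degree at most $d\ge2$, and let $r,\rho$ be positive integers. Let $\xi_{b,w}$, for $b\in[r]$ and $w\in V$, be independent random variables. For each $b$ and $v$, let $A_{b,v}$ be an event of probability at most $p$, determined by the variables $\xi_{b,w}$ and the (possibly labeled) adjacency lists of the vertices $w\in\Gamma_\rho(v)$. Suppose that
$$e\,r\sqrt p\;d^{8\rho r+1}\le1/2.\tag{2}$$
Then there is an LCA that makes $d^{O(\rho r)}\log n$ $\mathtt{ALL\_NBR}$ queries and, with probability at least $1-n^{-3}$, gives access to an assignment of the variables under which, for every $v$, at most one of $A_{1,v},\dots,A_{r,v}$ occurs.

*Proof.* Initially no vertex is marked. For $b=1,\dots,r$, do the following.

1. *Defer* $\xi_{b,w}$ if $w$ is within distance $\rho$ of a marked vertex, and sample it otherwise.
2. Mark each unmarked $v$ for which the probability of $A_{b,v}$, given the sampled values, exceeds $\sqrt p$. Discard the event $A_{b,v}$ for each such $v$.

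Each vertex discards at most one event. Every remaining event has conditional probability at most $\sqrt p$. For the events of $v$ in rounds after $v$ was marked, this holds because all their variables were deferred.

By Markov's inequality, a vertex is marked with probability at most $r\sqrt p$. Each round increases the radius of dependence by at most $2\rho$. So the marks of vertices at pairwise distances greater than $h=4\rho r$ are mutually independent.

Join two marked vertices if their distance is at most $4\rho$, and let $\ell=\lceil4\log_2n\rceil$. A ball of radius $h$ has at most $d^{h+1}$ vertices. If a component has more than $\ell d^{h+1}$ vertices, we can greedily pick $\ell$ of them, each at distance greater than $h$ and at most $2h$ from the set of those picked before. They form a connected set in the power graph $G^{2h}$, and there are at most $n(ed^{2h+1})^\ell$ connected sets of this size. By (2), the probability that such a component exists is at most $n2^{-\ell}\le n^{-3}$.

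Assign each deferred variable $\xi_{b,w}$ to the component of the marked vertices within distance $\rho$ of $w$. This component is unique, and all deferred variables of one event are assigned to the same component. A remaining event with no deferred variables does not occur, since its conditional probability is below $1$.

Each event shares variables with fewer than $d^{2\rho+1}$ others. By (2) and the Local Lemma, the deferred variables of each component have an assignment that avoids all remaining events involving them. Choose one by a fixed rule.

To report a variable, the LCA checks whether it is deferred. If so, it explores the component and applies the rule. Deciding whether one vertex is marked takes $d^{O(\rho r)}$ queries, which gives the stated bound. ∎

*Proof of Theorem 3.1(2).* Let $r=\lceil1/\epsilon\rceil$, $R=8r^2$ and $\eta=\epsilon/(2rR^2)$. We take $d$ sufficiently large in terms of $\epsilon$.

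**Splitting the graph into $r$ parts.** Following Kuhn's defective edge coloring [Kuh09], give the edge $\{u,v\}$ with $u<v$ the *type* $(i\bmod R,\ j\bmod R)$, where $i$ and $j$ are its positions in the lists of $u$ and $v$. The number $d_b(v)$ of edges of type $b$ at $v$ is at most $2\lceil d/R\rceil\le4d/R$.

Let each edge choose a part in $[r]$ uniformly. Let $A_{b,v}$ be the event that some part is chosen by more than $d_b(v)/r+\eta d$ edges of type $b$ at $v$. By Hoeffding's inequality its probability is at most $re^{-2\eta^2d}$, so Claim 3.5 applies with $R^2$ batches and $\rho=1$. In the resulting partition, every part has maximum degree at most
$$d/r+R^2\eta d+4d/R\le(1+\epsilon)d/r.$$

**Coloring the parts.** Apply the partial coloring to each part, with its own palette of $k=\lceil(1+\epsilon)d/r\rceil$ colors. Now let $A_{b,v}$ be the event that at least $3\epsilon k$ edges of part $b$ at $v$ are uncolored. By Claim 3.4 its probability is $e^{-\Omega_\epsilon(d)}$, so Claim 3.5 applies with $r$ batches and $\rho=B+2$.

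With the clocks that it provides, every vertex has at most $3\epsilon kr+k\le4\epsilon kr$ uncolored edges. Color these by Corollary 2.2. The total number of colors is at most
$$(1+8\epsilon)kr\le(1+8\epsilon)(1+2\epsilon)d\le(1+12\epsilon)d.$$
We have composed three LCAs, each making $d^{O_\epsilon(1)}\log n$ queries. ∎

## 4 LCA for coloring general graphs

We now prove the upper bound for all degrees.

**Theorem 4.1.** In the adjacency model there is an LCA for $C$-edge coloring that succeeds with probability at least $1-1/n$ and has probe complexity

1. $\Phi\cdot(\log n)^{O(1)}$, if $C\ge2\Delta-1$;
2. $O_\epsilon(\Phi)\cdot(\log n)^{O_\epsilon(1)}$, if $C\ge(1+\epsilon)\Delta$ and $\Delta\ge\Delta_0(\epsilon)$;
3. $\Phi\cdot(\epsilon^{-1}\log n)^{O(1)}$, if $C\ge(1+\epsilon)\Delta$ and $\Delta\ge c_0\epsilon^{-17}\log n$.

Here $0<\epsilon\le1$ and $c_0$ is an absolute constant. The same statements hold in the pair model with $\Phi'$ in place of $\Phi$.

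### 4.1 Decomposing the graph

**Claim 4.2.** Let $K=R^2\le n$ for a positive integer $R$, and let $0<\gamma\le1$. In each model there is a random partition of $E$ into $K$ classes with the following properties.

1. The class of an edge can be found with at most two probes.
2. The edges of a given class at a given vertex can be listed with $O(1+\min\{\Delta/\sqrt K,n/K\})$ probes in the adjacency model, and with $O(1+\min\{\Delta,n/K\})$ probes in the pair model.
3. With probability at least $1-n^{-3}$, every class has maximum degree at most $(1+\gamma)\Delta/K+7\gamma^{-1}\ln n$.

*Proof.* In the adjacency model we use the cheaper of the two partitions below. In the pair model we use the second.

**Partition by positions** (a variant of [ACLP23]). Every vertex $v$ draws a uniform shift $r_v\in\mathbb Z_R$ and a uniform bit. It labels the edge in position $i$ of its list by $i+r_v\bmod R$. Orient each edge toward its larger endpoint if the bits of its endpoints agree, and toward its smaller endpoint otherwise. Its class is the pair (label at the tail, label at the head), which two adjacency probes determine.

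An edge of class $(a,b)$ at $v$ has label $a$ or $b$ at $v$. It suffices to examine at most $2\lceil\Delta/R\rceil$ positions, with two probes each.

Fix the shift and the bit of $v$. Its edges then fall into class $(a,b)$ independently, and an edge with label $\lambda$ at $v$ does so with probability $(\mathbf 1[\lambda=a]+\mathbf 1[\lambda=b])/(2R)$. The expected degree of $v$ in the class is at most $\lceil\Delta/R\rceil/R\le\Delta/K+1$.

**Partition by IDs.** Cut $[n]$ into $\lceil n/K\rceil$ intervals of length at most $K$. Every interval $I$ draws a uniform shift $r_I\in\mathbb Z_K$, and each $w\in I$ gets the label $x_w=w+r_I\bmod K$. The class of $\{u,v\}$ is $x_u+x_v\bmod K$.

Given $v$ and a class $s$, each interval contains at most one $w$ with $x_w=s-x_v$. We list the class at $v$ with one pair or adjacency probe per interval, or by reading the list of $v$ if that is cheaper.

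Fix the shift of the interval containing $v$. This interval contributes at most one edge. Every other interval $I$ independently contributes one edge with probability $|N(v)\cap I|/K$, and none otherwise. The expected degree is again at most $\Delta/K+1$.

In both cases, item 3 follows from (1) with $z=5\ln n$ and a union bound over at most $n^2$ pairs of a vertex and a class. ∎

### 4.2 Combining the two parts

*Proof of Theorem 4.1.* If $C\ge n$, color $\{u,v\}$ by $u+v\bmod n$, which needs no probes. So assume $C<n$. In item 1 set $\epsilon=1/2$, so that $C\ge(1+\epsilon)\Delta$ in all three items. Let
$$\gamma=\epsilon/20,\qquad L=\lceil5\Lambda(\gamma)\ln n\rceil\ge7\gamma^{-1}\ln n.$$
We use Theorem 3.1 with parameter $\gamma$.

**First case: $\gamma C<2L$.** Then $\Delta=O(\epsilon^{-18}\log n)$, and we answer $\mathtt{ALL\_NBR}$ queries directly. Item 1 follows from Corollary 2.2 and item 2 from Theorem 3.1(2). Item 3 follows from Theorem 3.1(1), with $c_0$ chosen so that $\Delta\ge L$.

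**Second case: $\gamma C\ge2L$.** Let $K$ be the largest perfect square that is at most $\gamma C/(2L)$. Then $K\ge\gamma C/(8L)$. Apply Claim 4.2. With probability at least $1-n^{-3}$, all classes have maximum degree at most
$$d=\lceil(1+\gamma)\Delta/K\rceil+L,$$
and $L\le d=O(L/\gamma)$.

Color each class from its own palette by Theorem 3.1(1). Since $Kd\le(1+\gamma)\Delta+\gamma C$ and $\Delta\le C/(1+20\gamma)$, the number of colors is at most
$$(1+6\gamma)Kd\le(1+8\gamma)\Delta+2\gamma C\le(1-6\gamma)C+2\gamma C\le C.$$

A query finds the class of its edge and makes $d^{O(1)}\log n$ $\mathtt{ALL\_NBR}$ queries to that class. By Claim 4.2, each costs $O(\Phi L/\gamma)$ probes in the adjacency model and $O(\Phi'L/\gamma)$ probes in the pair model. There are at most $n$ classes, so the failure probability is $O(n^{-2})$. ∎

## 5 Lower bound on the probe complexity

It remains to show that Theorem 4.1 is tight.

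**Theorem 5.1.** Let $N=\lfloor n/4\rfloor$, $\delta=10^{-5}$ and $C\ge\Delta$. Suppose an LCA for $C$-edge coloring has probe complexity $T$ and succeeds with probability at least $1/10$ on every $n$-vertex bipartite graph of maximum degree at most $\Delta$. Then
$$T+4>\delta\min\{\Delta/\sqrt C,\ N/C\}\quad\text{in the adjacency model,}$$
$$T+4>\delta\min\{\Delta,\ N/C\}\quad\text{in the pair model.}$$

Put $S=T+4$ and suppose that the relevant inequality fails. In both models we then have
$$S\le\delta\Delta,\qquad SC\le\delta N,\qquad\Delta\le C\le N.\tag{3}$$
In the adjacency model we also have $S^2C\le\delta^2\Delta^2$.

We give a distribution on graphs on which every deterministic LCA with $T$ probes fails with probability greater than $9/10$. Averaging over the random tape then proves the theorem.

### 5.1 The hard distribution

**The base graph.** There are vertices $a_v,a'_v,b_v,b'_v$ for $v\in\mathbb Z_N$, and the remaining vertices are isolated. For all $v\in\mathbb Z_N$ and $i\in[\Delta]$ there are edges $a_va'_{v+i}$ and $b_vb'_{v+i}$, each in position $i$ at both endpoints.

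**Switches.** A *switch* is a tuple $x=(v,i,u,j)$ with $v,u\in\mathbb Z_N$ and $i,j\in[\Delta]$. It removes $a_va'_{v+i}$ and $b_ub'_{u+j}$, and puts $a_vb_u$ and $a'_{v+i}b'_{u+j}$ in the vacated positions. We call $a_vb_u$ the *main edge* of $x$. There are $M=N^2\Delta^2$ switches.

The switch $x$ *uses* four formal symbols, which we call *cells*:
$$\mathsf L(v,i),\qquad\mathsf R(u,j),\qquad\mathsf P(v,u),\qquad\mathsf P'(v+i,u+j).$$
Each cell is used by at most $N\Delta$ switches.

If no two switches of a set $X$ share a cell, applying all of them gives a simple graph $G_X$ of maximum degree $\Delta$. It is bipartite, with the $a$ and $b'$ vertices on one side. The *content* of a cell in $G_X$ is the switch of $X$ that uses it, if there is one.

The answer to a probe is determined by the content of at most one cell. This cell depends only on the probe, and we say that the probe *reads* it.

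- A neighbor probe at position $i$ of $a_v$ or of $a'_{v+i}$, or a probe of the pair $a_va'_{v+i}$ with $i\in[\Delta]$, reads $\mathsf L(v,i)$.
- The corresponding probes for $b_u$ and $b'_{u+j}$ read $\mathsf R(u,j)$.
- A probe of the pair $a_vb_u$ reads $\mathsf P(v,u)$, and a probe of the pair $a'_vb'_u$ reads $\mathsf P'(v,u)$.
- All other probes have fixed answers.

**The distribution.** Let
$$g=\frac M{NC}=\frac{N\Delta^2}C,\qquad\pi=\frac{32}{g\sqrt{NC}},\qquad\text{so that}\qquad Mg\pi^2=1024.$$
Sample each switch independently with probability $\pi$. Let $X$ consist of the sampled switches that share no cell with another sampled switch. The input is $G_X$.

### 5.2 Bundles

Fix a deterministic LCA with at most $T$ probes. For each switch $x$, run it on the main edge of $x$ in $G_{\{x\}}$. Let $c(x)$ be the color it returns. Let $Q(x)$ consist of the cells it reads and the four cells of $x$, so that $|Q(x)|\le S$. We say that $x$ *sees* $y$ if $y$ uses a cell of $Q(x)$.

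Let $m=4S$, $h=\lfloor g/(8m)\rfloor$ and $\beta=mh$. By (3) we have $h\ge1$, and hence $g/16\le\beta\le g/8$.

**Definition 5.2.** A *left bundle* is a set of $\beta$ switches $(v,i,u,j)$ with the same $v$ and the same color $c(x)$, in which no value of $i$ and no value of $u$ occurs more than $h$ times. A *right bundle* is a set of $\beta$ switches with the same $u$ and the same color, in which no value of $j$ and no value of $v$ occurs more than $h$ times. Two members of a bundle *clash* if neither sees the other.

**Claim 5.3.** Every bundle contains at least $\beta^2/4$ unordered clashing pairs.

*Proof.* Among switches with a given $v$, a cell of type $\mathsf L$ or $\mathsf P'$ determines $i$, and a cell of type $\mathsf R$ or $\mathsf P$ determines $u$. So each cell is used by at most $h$ members of a left bundle. By symmetry the same holds for right bundles.

Each member therefore sees at most $Sh=\beta/4$ members, itself included. This leaves at least $\beta^2/2$ ordered pairs that clash. ∎

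**Claim 5.4.** There is a family of pairwise disjoint bundles that covers at least $M/2$ switches.

*Proof.* Take a maximal family of disjoint bundles, and let $U$ be the set of uncovered switches.

For each $v$ and each color $c$, consider the switches of $U$ with this $v$ and this color. Choose an inclusion-maximal subset $Y_{v,c}$ of them in which no $i$ and no $u$ occurs more than $h$ times. Then $|Y_{v,c}|<\beta$, since $U$ contains no bundle. Let $I_{v,c}$ be the set of values $i$, and $J_{v,c}$ the set of values $u$, that occur exactly $h$ times in $Y_{v,c}$. Each of these two sets has fewer than $m$ elements. By maximality, each of the switches considered lies in $Y_{v,c}$, or has $i\in I_{v,c}$, or has $u\in J_{v,c}$.

Symmetrically, for each $u$ and $c$ define a set of switches $Y'_{u,c}$, a set $I'_{u,c}$ of values $j$, and a set $J'_{u,c}$ of values $v$. Every $x=(v,i,u,j)\in U$, with $c=c(x)$, falls into one of three cases.

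**First case: $x\in Y_{v,c}$ or $x\in Y'_{u,c}$.** There are at most $2NC\beta\le M/4$ such switches.

**Second case: $u\in J_{v,c}$ or $v\in J'_{u,c}$.** There are at most $2NCm\Delta^2=(8SC/N)M\le8\delta M$ such switches.

**Third case: $i\in I_{v,c}$ and $j\in I'_{u,c}$.** For each color there are at most $Nm$ choices of $(v,i)$ and at most $Nm$ choices of $(u,j)$. In the adjacency model the number of these switches is therefore at most
$$C(Nm)^2=(16S^2C/\Delta^2)M\le16\delta^2M.$$

In the pair model we count the third case differently. Fix $v$ and $u$, and run the LCA on the query $a_vb_u$ for at most $T$ probes. Answer each probe as in the base graph, except that the pair probe on $a_vb_u$ is answered yes. Let $c^*$ be the color returned, or an arbitrary color if none is returned.

For $x=(v,i,u,j)$, the run on $G_{\{x\}}$ is identical to this run unless this run reads $\mathsf L(v,i)$, $\mathsf R(u,j)$ or $\mathsf P'(v+i,u+j)$. Each cell read accounts for at most $\Delta$ pairs $(i,j)$. Thus $c(x)=c^*$ for all but $T\Delta$ pairs, and at most $m\Delta$ pairs have $i\in I_{v,c^*}$. Summing over $v$ and $u$, the third case contains at most $N^2(T+m)\Delta\le5\delta M$ switches.

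In either model, $|U|\le M/4+13\delta M\le M/2$. ∎

### 5.3 The failure probability

Fix the family given by Claim 5.4. It has at least $M/(2\beta)$ bundles.

**Claim 5.5.** With probability at least $0.98$, some bundle of the family contains two sampled switches that clash.

*Proof.* By (3), $\pi\beta\le4/\sqrt{NC}\le1/2$. By Claim 5.3, the probability that a given bundle has exactly two sampled members and that they clash is at least
$$(\beta^2/4)\,\pi^2(1-\pi)^\beta\ge\beta^2\pi^2/8.$$
The bundles are disjoint, so these events are independent. The probability that none occurs is at most
$$\exp(-M\beta\pi^2/16)\le\exp(-Mg\pi^2/256)=e^{-4}<0.02.$$
∎

**Claim 5.6.** With probability at least $0.95$, there are no three distinct sampled switches $x,y,z$ such that $x$ and $y$ lie in the same bundle of the family and $x$ sees $z$.

*Proof.* There are at most $M$ choices of $x$, then $\beta$ choices of $y$, and $SN\Delta$ choices of $z$. By (3), the expected number of such sampled triples is at most
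$$M\beta\pi^2\cdot SN\Delta\pi\le128\cdot32\cdot\frac S\Delta\sqrt{\frac CN}\le4096\,\delta<0.05.$$
∎

*Proof of Theorem 5.1.* With probability at least $0.93$, the events of Claims 5.5 and 5.6 both occur. Suppose they do, and let $x,y$ be a sampled clashing pair.

Neither of the two sees any other sampled switch. Since $Q(x)$ and $Q(y)$ contain the cells of $x$ and $y$, both switches belong to $X$. Moreover, every cell of $Q(x)$ has the same content in $G_X$ as in $G_{\{x\}}$. On input $G_X$ the LCA therefore gives the main edge of $x$ the color $c(x)$. Likewise, it gives the main edge of $y$ the color $c(y)$.

The two main edges are distinct, because $x$ and $y$ do not share their $\mathsf P$ cell. They have a common endpoint and the same color, because $x$ and $y$ lie in one bundle. So the LCA fails with probability at least $0.93$. The distribution of $G_X$ does not depend on the LCA, and the theorem follows. ∎
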